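\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ft}{\mathfrak{t}}
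\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bGr}{{\mathbb{G}\mathrm{r}}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SGL}{\mathbf{SGL}}
\newcommand{\SA}{\mathbf{SA}}
\newcommand{\PSh}{\mathscr{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\infone}{{(\infty,1)}}
\newcommand{\inftwo}{{(\infty,2)}}
\newcommand{\Catone}{\mathrm{Cat}_{\infone}}
\newcommand{\Cattwo}{\mathrm{Cat}_{\inftwo}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\yo}{\mathrm{y}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Coloured forests and graph cobordisms]{Coloured forests and the universal property of graph cobordisms between finite sets}
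\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchi has given a presentation of the symmetric monoidal $(\infty,2)$-category $\mathbb{G}\mathrm{r}$ of graph cobordisms between finite sets. We give a short proof of this theorem. We regard $\mathbb{G}\mathrm{r}$ as a simplicial symmetric monoidal $(\infty,1)$-category, and show that the presentation holds in each simplicial degree separately. In degree $n$ this is a statement about graphs containing an $n$-coloured forest. It follows from the recursive description of rooted trees and from the fact that trees are contractible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}
This article is about the symmetric monoidal 2-category $\bGr$ introduced by Bianchi in \cite{Bianchi}. Its objects are finite sets, a 1-morphism from $B$ to $A$ is a finite graph attached to $A$ and marked by $B$, and 2-morphisms collapse forests.

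A \emph{graph-like structure} on a symmetric monoidal $\inftwo$-category $\cD$ consists of a commutative algebra $a$ with product $\mu$, a morphism $\ft\colon a\to\one$, a $C_2$-equivariant morphism $\fe\colon\one\to a^{\otimes2}$, a 2-morphism
\[
\beta\colon(\ft\mu\otimes\Id_a)(\Id_a\otimes\fe)\Rightarrow\Id_a,
\]
and a $C_2$-equivariant structure on $\ft\mu(\beta\otimes\Id_a)$; see Definition \ref{defn:GL}. These structures form a space $\GL(\cD)$, and $\bGr$ carries a preferred one. Our goal is a short proof of the main theorem of \cite{Bianchi}.

\begin{athm}[{\cite[Theorem A]{Bianchi}}]
\label{thm:A}
For every symmetric monoidal $\inftwo$-category $\cD$, evaluation at the graph-like structure of $\bGr$ is an equivalence of spaces
\[
\Fun^\otimes(\bGr,\cD)^\simeq\xrightarrow{\ \simeq\ }\GL(\cD).
\]
\end{athm}

We deduce Theorem \ref{thm:A} from a statement about $\infone$-categories. For $n\ge0$ let $N_n\cD$ be the $\infone$-category having the same objects as $\cD$, and whose morphisms are chains of $n$ vertically composable 2-morphisms. A chain of $n$ collapses is the same as a graph with an $n$-coloured forest, the colour of an edge being the step at which it is collapsed. Thus $N_n\bGr$ is a category of partially coloured graphs. We call $\fb\colon a\to a$ \emph{self-adjoint} if it is endowed with a $C_2$-equivariant structure on $\ft\mu(\fb\otimes\Id_a)$.

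\begin{athm}
\label{thm:B}
For all $n\ge0$, the symmetric monoidal $\infone$-category $N_n\bGr$ is freely generated by a commutative algebra $a$, a morphism $\ft\colon a\to\one$, a $C_2$-equivariant morphism $\fe\colon\one\to a^{\otimes2}$, and $n$ self-adjoint endomorphisms $\fb_1,\dots,\fb_n$ of $a$.
\end{athm}

Here $\fb_s$ is a single edge of colour $s$. Theorem \ref{thm:A} follows formally. Indeed, $\beta$ together with its equivariance datum is a 1-simplex in a simplicial space of self-adjoint endomorphisms, and $\Delta^1$ has exactly $n$ simplices of dimension $n$ outside its boundary. Adjoining $\beta$ degree by degree therefore adjoins $n$ self-adjoint endomorphisms in degree $n$, and by Theorem \ref{thm:B} the result is $N_\bullet\bGr$.

We prove Theorem \ref{thm:B} in three steps, building first rooted forests, then all forests, and then all graphs. The last two steps use the following criterion, in which $\yo$ is the Yoneda embedding and $\otimes$ is Day convolution.

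\begin{athm}
\label{thm:C}
Let $F\colon\cC\to\cE$ be an essentially surjective symmetric monoidal $\infone$-functor, let $M$ be a presheaf over $\cC$, and let $\tau\colon M\to\cE(F-,\one)$ be a map of presheaves. Assume that for all $x\in\cC$ the induced map
\[
\kappa_x\colon\yo(x)\otimes\Sym(M)\to\cE(F-,Fx)
\]
is an equivalence. Then $\cE$ is obtained from $\cC$ by freely adjoining $\tau$.
\end{athm}

\subsection{Organisation of the article}
Section \ref{sec:prelim} lists the background results that we use. Section \ref{sec:Gr} recalls $\bGr$ and graph-like structures. Theorems \ref{thm:C}, \ref{thm:B} and \ref{thm:A} are proved in Sections \ref{sec:extensions}, \ref{sec:NnGr} and \ref{sec:proofA}, respectively. From \cite{Bianchi} we only use the definitions of $\bGr$ and $\GL$.

\subsection{Motivation and earlier work}
Theorem \ref{thm:A} implies, by the arguments of \cite[Subsection 8.1]{Bianchi}, that inverting the 2-morphisms of $\bGr$ gives the free symmetric monoidal $\infone$-category on a commutative Frobenius algebra. This consequence is due to Barkan--Steinebrunner (see \cite[\S4.4]{Steinebrunner}) and is used in \cite{BianchiString,BianchiZhang}. It implies in turn that $|\bGr|\simeq\Omega^{\infty-1}\mathbb{S}$, which is closely related to work of Galatius \cite{Galatius}. A presentation of an ordinary category of cospans of graphs was given earlier in \cite{RSW}.

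The only previous proof of Theorem \ref{thm:A} known to us is the original one, in \cite[Sections 4--7]{Bianchi}. It develops a theory of graded and truncated extensions of $(\infty,n)$-categories, which is of independent interest. It then adjoins one edge collapse at a time, and proves through a long sequence of reductions that certain categories of factorisations are weakly contractible. Working in a fixed simplicial degree, we never compose the new 2-morphisms vertically, and none of this is needed.

Our ingredients have the following precedents. Riehl--Verity \cite{RiehlVerity} prove that the free adjunction, viewed as a simplicial category, is free in each degree. Theorem \ref{thm:C} is a standard consequence of Lurie's theory of module categories; compare \cite{HermidaTennent} for ordinary categories. Its analogue for a single new vertex or edge appears in \cite[Subsection 6.2]{Bianchi}, and the pushout in Proposition \ref{prop:forests} is akin to the one in \cite[Subsection 7.3]{Bianchi}. Our computation of that pushout is a homotopical form of the dissymmetry theorem for trees \cite{Otter,BLL}. The proof of Proposition \ref{prop:rooted} uses Lambek's fixed point argument \cite{Lambek}, as in the description of the sum of a monad with a free monad in \cite{HPP}.

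\section{Preliminaries}
\label{sec:prelim}
We write $\cS$ for the $\infty$-category of spaces, with the cartesian monoidal structure, and $\Fin$ for the category of finite sets, with disjoint union. We set $\ul k=\{1,\dots,k\}$. For an $\infty$-category $\cC$, we write $\cC^\simeq$ for its core and $s\cC$ for the $\infty$-category of simplicial objects in $\cC$. Symmetric monoidal $(\infty,k)$-categories are commutative monoids in $\mathrm{Cat}_{(\infty,k)}$, and $\Fun^\otimes(-,-)^\simeq$ denotes morphism spaces between them.

\subsection{Categories of categories}
As in \cite{Bianchi}, an $\inftwo$-category $\cD$ is a complete 2-fold Segal space. That is, $\cD$ is a bisimplicial space which is Segal in both variables, such that $\cD([0],-)$ is constant, and $\cD(-,[0])$ and all $\cD([m],-)$ are complete. We define $N_n\cD:=\cD(-,[n])$. This Segal space has the same space of objects as $\cD$, and
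\begin{equation}
\label{eq:Nn}
(N_n\cD)(x,y)\simeq\Fun([n],\cD(x,y))^\simeq.
\end{equation}
In particular, $N_0\cD$ is obtained by discarding the non-invertible 2-morphisms. The following is well known; compare \cite[Section 2]{JFS}.

\begin{lem}
\label{lem:nerve}
Each $N_n\cD$ is complete, and the assignment $\cD\mapsto N_\bullet\cD$ gives a fully faithful functor $\CAlg(\Cattwo)\to s\CAlg(\Catone)$.
\end{lem}
\begin{proof}
On morphism spaces, $N_0\cD\to N_n\cD$ is the inclusion of the components formed by chains of invertible 2-morphisms. Since $N_0\cD$ is complete, it suffices to show that any invertible morphism of $N_n\cD$ is such a chain. Let $\alpha\colon f\Rightarrow g$ occur in it, and let $\alpha'\colon f'\Rightarrow g'$ occur at the same place in its inverse. Then $f'$ and $g'$ are equivalences, and the horizontal composite
\[
(\alpha'g)\circ(f'\alpha)\simeq(g'\alpha)\circ(\alpha'f)
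\]
is invertible. So $f'\alpha$ has a left inverse and $g'\alpha$ has a right inverse. Whiskering with an equivalence is an equivalence of $\infone$-categories, so $\alpha$ is invertible.

We obtain an inclusion $\Cattwo\subset s\Catone$ of full subcategories of bisimplicial spaces. It preserves products, so it remains fully faithful on commutative monoids.
\end{proof}

\subsection{Presheaves and Day convolution}
For $\cC\in\CAlg(\Catone)$ we endow the $\infty$-category $\PSh(\cC)$ of presheaves with Day convolution. We use the following facts, in which $\cV$ and $\cW$ are presentably symmetric monoidal $\infty$-categories.
\begin{itemize}
\item[(P1)] $\PSh(\cC)$ is presentably symmetric monoidal, and $\yo\colon\cC\to\PSh(\cC)$ is symmetric monoidal. Restriction along $\yo$ identifies colimit-preserving symmetric monoidal functors $\PSh(\cC)\to\cW$ with symmetric monoidal functors $\cC\to\cW$ \cite[Proposition 4.8.1.10, Corollary 4.8.1.12]{HA}. In particular, if $F$ is symmetric monoidal, then so is the left Kan extension $F_!$ of presheaves, and the restriction $F^*$ is lax symmetric monoidal.
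\item[(P2)] The free commutative algebra on $M\in\cV$ is $\Sym(M)=\coprod_{k\ge0}(M^{\otimes k})_{h\fS_k}$ \cite[Example 3.1.3.14]{HA}. For $\cV=\cS$ this is the space of finite sets with a map to $M$.
\item[(P3)] Let $R\in\CAlg(\cV)$, and let $f\colon\cV\to\cW$ be a symmetric monoidal functor with right adjoint $g$. The space of colimit-preserving symmetric monoidal extensions of $f$ along $-\otimes R\colon\cV\to\Mod_R(\cV)$ is equivalent to the space of commutative algebra maps $R\to g(\one)$. The equivalence evaluates at $R$ the unit of the adjunction between the extension and its right adjoint \cite[Theorems 4.8.5.11 and 4.8.5.16, Corollary 4.8.5.21]{HA}.
\end{itemize}

\subsection{Operads}
The $\infty$-category of $\infty$-operads admits colimits, and the functor taking underlying $\infty$-categories has a left adjoint \cite[Subsection 2.1.4]{HA}. We can therefore freely adjoin unary operations to an $\infty$-operad. Let $\cO$ be an $\infty$-operad all of whose objects are equivalent to a given object $a$. For $B\in\Fin$, let $\cO(B)$ be the space of operations with $B$ inputs equal to $a$ and with output $a$.
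\begin{itemize}
\item[(O1)] There is a symmetric monoidal $\infone$-category $\Env(\cO)$, the \emph{envelope}, such that symmetric monoidal functors $\Env(\cO)\to\cC$ are the same as $\cO$-algebras in $\cC$. Its objects are the $a^{\otimes A}$ for $A\in\Fin$, and the monoidal product gives an equivalence
\[
\coprod_{f\colon B\to A}\ \prod_{x\in A}\cO(f^{-1}(x))\xrightarrow{\ \simeq\ }\Env(\cO)(a^{\otimes B},a^{\otimes A});
\]
see \cite[Subsection 2.2.4, Proposition 2.2.4.9]{HA}. The envelope of the commutative operad is $\Fin$.
\item[(O2)] The free $\cO$-algebra in $\cS$ on one point is $\colim_{B\in\Fin^\simeq}\cO(B)$. The point $(B,\phi)$ is the value of $\phi$ on $B$ copies of the generator \cite[Construction 3.1.3.9, Proposition 3.1.3.13]{HA}.
\end{itemize}

\section{The \texorpdfstring{$\inftwo$}{(infinity,2)}-category \texorpdfstring{$\bGr$}{Gr} of graph cobordisms between finite sets}
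\label{sec:Gr}
In this section we recall the definitions of \cite[Section 3]{Bianchi} and rephrase the notion of graph-like structure.

\subsection{Graph cobordisms between finite sets}
\begin{defn}
For $A,B\in\Fin$, a \emph{graph cobordism} $G\colon B\to A$ consists of finite sets $V$ and $H$, a free involution $\upsilon$ of $H$, and maps $\sigma\colon H\to A\sqcup V$ and $\rho\colon B\to A\sqcup V$. We regard $G$ as a graph with \emph{attaching vertices} $A$, \emph{inner vertices} $V$, half-edges $H$, edges $E=H/\upsilon$, and \emph{marks} $B$ placed on the vertices by $\rho$.

A subset $X\subseteq E$ is \emph{collapsible} if the subgraph with vertices $A\sqcup V$ and edges $X$ is a disjoint union of trees, each containing at most one attaching vertex. Collapsing each of these trees to a vertex gives a graph cobordism $G/X\colon B\to A$.
\end{defn}

The 2-category $\bGr$ has finite sets as objects and graph cobordisms as 1-morphisms. A 2-morphism $G\Rightarrow G'$ is a collapsible set $X$ of edges of $G$, together with an isomorphism $G/X\cong G'$ fixing $A$ and $B$. The composite of $G'\colon C\to B$ and $G\colon B\to A$ is obtained by gluing each attaching vertex $x\in B$ of $G'$ to the vertex $\rho(x)$ of $G$. The symmetric monoidal structure is disjoint union.

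\subsection{Graph-like structures}
Let $\cD\in\CAlg(\Cattwo)$. For a symmetric monoidal functor $\fI\colon\Fin\to\cD$, that is, a commutative algebra, we write $a=\fI(\ul1)$ and $\mu=\fI(\ul2\to\ul1)$. The group $C_2$ acts on $\ul2$, and hence on $a^{\otimes2}$. By a $C_2$-equivariant structure we mean a lift to homotopy fixed points.

\begin{defn}
A \emph{semi-graph-like structure} on $\cD$ consists of a symmetric monoidal functor $\fI\colon\Fin\to\cD$ and objects $\ft\in\cD(a,\one)$ and $\fe\in\cD(\one,a^{\otimes2})^{hC_2}$. We write $\SGL(\cD)$ for the space of these. Note that $\SGL(\cD)\simeq\SGL(N_0\cD)$.
\end{defn}

\begin{nota}
For an object or a morphism $\fb$ of $\cD(a,a)$, we set $\tilde\fb:=\ft\mu(\fb\otimes\Id_a)$ in $\cD(a^{\otimes2},\one)$. We also set $\theta:=(\ft\mu\otimes\Id_a)(\Id_a\otimes\fe)\in\cD(a,a)$. Both
\[
\widetilde{\Id}_a\simeq\ft\mu\qquad\text{and}\qquad\tilde\theta\simeq(\ft\mu\otimes\ft\mu)(\Id_a\otimes\fe\otimes\Id_a)
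\]
carry natural $C_2$-equivariant structures, coming from those of $\mu$ and $\fe$ and from the symmetry of $\otimes$.
\end{nota}

\begin{defn}
\label{defn:GL}
A \emph{graph-like structure} on $\cD$ is a semi-graph-like structure together with a morphism $\beta\colon\theta\to\Id_a$ in $\cD(a,a)$ and a lift of $\tilde\beta$ to a morphism $\tilde\theta\to\ft\mu$ in $\cD(a^{\otimes2},\one)^{hC_2}$. We write $\GL(\cD)$ for the space of these.
\end{defn}

In \cite[Subsection 3.4]{Bianchi} the choices of $\beta$ and of the lift are expressed by two pullbacks, involving functors out of the walking 2-morphism $\Theta_2$ and out of $\mathbf{B}C_2\times\Theta_2$. This is the same definition: a functor $\mathbf{B}C_2\times\Theta_2\to\cD$ extending given actions on two objects $x,y$ is a morphism in $\cD(x,y)^{hC_2}$.

\begin{defn}
\label{defn:SA}
Given $\fI$ and $\ft$, the $\infone$-category of \emph{self-adjoint endomorphisms} of $a$ is the pullback
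\[
\SA(\cD):=\cD(a,a)\times_{\cD(a^{\otimes2},\one)}\cD(a^{\otimes2},\one)^{hC_2},
\]
formed along $\fb\mapsto\tilde\fb$. It is a space if $\cD$ is an $\infone$-category.
\end{defn}

Given also $\fe$, both $\theta$ and $\Id_a$ are objects of $\SA(\cD)$. Morphism spaces in a pullback are pullbacks of morphism spaces, so
\begin{equation}
\label{eq:fibre}
\GL(\cD)\times_{\SGL(\cD)}\{(\fI,\ft,\fe)\}\simeq\SA(\cD)(\theta,\Id_a).
\end{equation}

\begin{ex}
\label{ex:GLonGr}
The graph-like structure on $\bGr$ is the following. The functor $\fI$ regards a map $\rho\colon B\to A$ as a graph cobordism with $V=H=\emptyset$. The graph $\ft\colon\ul1\to\emptyset$ is a marked inner vertex. The graph $\fe\colon\emptyset\to\ul2$ is an edge joining the two attaching vertices, and $C_2$ acts by flipping it. Then $\theta$ is an edge joining a marked inner vertex to the attaching vertex, and $\beta$ collapses this edge.

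The graph $\tilde\theta$ is an edge joining two inner vertices, marked $1$ and $2$. Neither $\tilde\theta$ nor $\ft\mu$ has non-trivial automorphisms, and $\tilde\beta$ is the only morphism between them. So all three have a unique $C_2$-equivariant structure.
\end{ex}

\section{Free extensions by morphisms to the monoidal unit}
\label{sec:extensions}
In this section we prove Theorem \ref{thm:C}. We fix $\cC\in\CAlg(\Catone)$ and $M\in\PSh(\cC)$.

\begin{defn}
An \emph{$M$-extension} of $\cC$ with target $\cE\in\CAlg(\Catone)$ is a symmetric monoidal functor $F\colon\cC\to\cE$ together with a map of presheaves $\tau\colon M\to\cE(F-,\one)$. We say that $\cE$ is obtained by \emph{freely adjoining} $\tau$ if, for all $\cE'\in\CAlg(\Catone)$, composition gives an equivalence from $\Fun^\otimes(\cE,\cE')^\simeq$ to the space of $M$-extensions with target $\cE'$.
\end{defn}

Since $F^*$ is lax symmetric monoidal, $\cE(F-,\one)$ is a commutative algebra in $\PSh(\cC)$, and $\tau$ extends to an algebra map out of $\Sym(M)$. The map in Theorem \ref{thm:C} is the composite
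\[
\kappa_x\colon\yo(x)\otimes\Sym(M)\to\cE(F-,Fx)\otimes\cE(F-,\one)\to\cE(F-,Fx).
\]

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $R=\Sym(M)$, and let $\cW$ be presentably symmetric monoidal. By (P1)--(P3), a colimit-preserving symmetric monoidal functor $\Mod_R(\PSh(\cC))\to\cW$ is the same as a symmetric monoidal functor $F'\colon\cC\to\cW$ together with a map $M\to\cW(F'-,\one)$. In particular $(F,\tau)$ gives a symmetric monoidal functor
\[
\Phi\colon\Mod_R(\PSh(\cC))\to\PSh(\cE),\qquad\Phi(-\otimes R)\simeq F_!.
\]

We claim that $\Phi$ is an equivalence. Its right adjoint $\Psi$ lifts $F^*$. Hence $\Psi$ preserves colimits, and it is conservative because $F$ is essentially surjective. The unit $\Id\to\Psi\Phi$ at the free module $\yo(x)\otimes R$ is the $R$-linear extension of $\yo(x)\to\cE(F-,Fx)$, where $R$ acts through $\tau$. This is $\kappa_x$, an equivalence. These free modules generate under colimits, so the unit is an equivalence. Since $\Psi$ is conservative, so is the counit, and the claim follows.

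Now take $\cW=\PSh(\cE')$. By the claim and (P1), symmetric monoidal functors $\cE\to\cW$ are the same as $M$-extensions with target $\cW$. As $F$ is essentially surjective, such a functor lands in the full subcategory $\cE'\subset\cW$ if and only if its restriction to $\cC$ does.
\end{proof}

\section{The universal property of \texorpdfstring{$N_n\bGr$}{NnGr}}
\label{sec:NnGr}
In this section we prove Theorem \ref{thm:B}. We fix $n\ge0$ and abbreviate $\cG:=N_n\bGr$.

\subsection{Coloured graphs}
\begin{lem}
\label{lem:coloured}
The space $\cG(B,A)$ is the groupoid of graph cobordisms $B\to A$ endowed with a collapsible set $X$ of edges and a colouring $X\to\ul n$. Composition is gluing and the monoidal product is disjoint union, with all edges keeping their colours.
\end{lem}
\begin{proof}
By \eqref{eq:Nn}, $\cG(B,A)$ is the groupoid of chains $G_0\Rightarrow\dots\Rightarrow G_n$. Such a chain is determined, up to unique isomorphism, by $G_0$ and by the sets $X_s$ of edges collapsed in $G_0\Rightarrow G_s$. For $Y\subseteq Y'\subseteq E$, the set $Y'$ is collapsible if and only if $Y$ is collapsible and $Y'\setminus Y$ is collapsible in $G_0/Y$. So the sequences that occur are exactly the $\emptyset=X_0\subseteq\dots\subseteq X_n$ with $X_n$ collapsible. We set $X=X_n$ and give $X_s\setminus X_{s-1}$ the colour $s$. Composition and monoidal product of chains are termwise, which gives the last statement.
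\end{proof}

The semi-graph-like structure on $N_0\bGr$ induces one on $\cG$, in which the edge of $\fe$ is uncoloured. For $s\in\ul n$, let $\fb_s\in\cG(\ul1,\ul1)$ be the graph $\theta$ with its edge coloured $s$. The component of $\tilde\fb_s$ in $\cG(\ul2,\emptyset)$ is contractible and $C_2$-invariant, so $\fb_s$ lifts uniquely to $\SA(\cG)$. The precise meaning of Theorem \ref{thm:B} is that, for all $\cC\in\CAlg(\Catone)$, evaluation at these data is an equivalence from $\Fun^\otimes(\cG,\cC)^\simeq$ to the space of choices of
\[
(\fI,\ft,\fe)\in\SGL(\cC)\qquad\text{and}\qquad\fb_1,\dots,\fb_n\in\SA(\cC).
\]

\begin{defn}
A morphism of $\cG$ is a \emph{forest} if all its edges are coloured; it is then a disjoint union of trees, each with at most one attaching vertex. It is a \emph{rooted forest} if moreover each tree has exactly one attaching vertex, called its \emph{root}. Both classes are closed under gluing and disjoint union, so they define wide symmetric monoidal subcategories
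\[
\Fin\subseteq\cR\subseteq\cF\subseteq\cG,
\]
where $\cR$ consists of the rooted forests and $\cF$ of the forests.
\end{defn}

Note that $\fb_s$ lies in $\cR$ and $\ft$ lies in $\cF$. Splitting a rooted forest into its trees shows that disjoint union gives an equivalence
\begin{equation}
\label{eq:split}
\coprod_{f\colon B\to A}\ \prod_{x\in A}\cR(f^{-1}(x),\ul1)\xrightarrow{\ \simeq\ }\cR(B,A).
\end{equation}

\begin{nota}
For $P\in\PSh(\cR)$ we set $\Tot(P):=\colim_{B\in\Fin^\simeq}P(B)$. We abbreviate $L:=\Tot(\yo(\ul1))$. This is the groupoid of rooted trees with coloured edges and with an arbitrary finite set of marks, which isomorphisms may permute.
\end{nota}

\begin{lem}
\label{lem:Tot}
The functor $\Tot\colon\PSh(\cR)\to\cS$ is conservative, colimit-preserving and symmetric monoidal.
\end{lem}
\begin{proof}
It is conservative because $P(B)$ is the fibre of $\Tot(P)\to\Fin^\simeq$ at $B$. It is restriction along $\Fin^\simeq\to\cR$ followed by left Kan extension along $\Fin^\simeq\to*$. So it preserves colimits and, by (P1), it is lax symmetric monoidal. On representable presheaves the structure maps are given by disjoint union, and they are equivalences by \eqref{eq:split}. Passing to colimits, they are equivalences on all presheaves.
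\end{proof}

\subsection{Rooted forests}
\begin{prop}
\label{prop:rooted}
The symmetric monoidal $\infone$-category $\cR$ is freely generated by the commutative algebra $\fI$ and the endomorphisms $\fb_1,\dots,\fb_n$ of its underlying object.
\end{prop}
\begin{proof}
Let $\cO$ be the $\infty$-operad obtained from the commutative operad by freely adjoining $n$ unary operations on its object $a$. An $\cO$-algebra is thus a commutative algebra with $n$ endomorphisms of its underlying object. The universal such algebra lies in the full suboperad spanned by $a$, so every object of $\cO$ is equivalent to $a$. We have to prove that the essentially surjective functor $\Env(\cO)\to\cR$ is fully faithful. By (O1) and \eqref{eq:split}, it suffices to show that each map $\cO(B)\to\cR(B,\ul1)$ is an equivalence. Equivalently, we must show that their colimit over $B\in\Fin^\simeq$,
\[
p\colon L':=\colim_{B\in\Fin^\simeq}\cO(B)\longrightarrow L,
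\]
is an equivalence.

The symmetric monoidal functor $\Tot\circ\yo\colon\cR\to\cS$ makes $L$ an $\cO$-algebra. Its product glues rooted trees at their roots, and $\fb_s$ joins the root to a new root by an edge of colour $s$. We take $\Id_{\ul1}$, a root with one mark, as base point of $L$. Evaluating $\phi\in\cO(B)$ on $B$ copies of the base point gives $p(B,\phi)$. So by (O2), $L'$ is the initial pointed $\cO$-algebra in $\cS$, and $p$ is the unique morphism of pointed $\cO$-algebras.

Consider the endofunctor $\Gamma(Y):=\Sym(*\sqcup(\ul n\times Y))$ of $\CAlg(\cS)$. A pointed $\cO$-algebra is the same as an object $Y\in\CAlg(\cS)$ with a morphism $\alpha_Y\colon\Gamma(Y)\to Y$. A morphism of pointed $\cO$-algebras is a morphism $g\colon Y\to Z$ in $\CAlg(\cS)$ with a homotopy $g\alpha_Y\simeq\alpha_Z\Gamma(g)$; for this, apply the universal property of $\cO$ to $\Fun([1],\cS)$.

The map $\alpha_L$ is an equivalence of groupoids. Its inverse sends a rooted tree to the set of marks on the root, together with the family of \emph{branches}: these are the rooted trees left after deleting the root and its edges, each labelled by the colour of the edge that joined it to the root.

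The map $\alpha_{L'}$ is also an equivalence. Indeed, $(\Gamma(L'),\Gamma(\alpha_{L'}))$ is a pointed $\cO$-algebra, so it receives a morphism $\gamma$ from $L'$, and $\alpha_{L'}$ is a morphism in the opposite direction. Initiality gives $\alpha_{L'}\gamma\simeq\Id$, and then $\gamma\alpha_{L'}\simeq\Gamma(\alpha_{L'})\Gamma(\gamma)\simeq\Id$.

Thus $\alpha_{L'}$ and $\alpha_L$ identify $\Gamma(p)$ with $p$. By (P2), the fibre of a map $\Sym(g)$ over a finite family of points is the product of the fibres of $g$ over these points. Hence, for a rooted tree $T$ with branches $T_1,\dots,T_k$, the fibres of $p$ satisfy
\[
p^{-1}(T)\simeq p^{-1}(T_1)\times\dots\times p^{-1}(T_k).
\]
By induction on the number of edges, all fibres of $p$ are contractible.
\end{proof}

\subsection{Forests}
\begin{prop}
\label{prop:forests}
The symmetric monoidal $\infone$-category $\cF$ is obtained from $\cR$ by freely adjoining the morphism $\ft$ and the $C_2$-equivariant structures on $\tilde\fb_1,\dots,\tilde\fb_n$.
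\end{prop}
\begin{proof}
Let $M\in\PSh(\cR)$ be the pushout of
\[
\yo(\ul1)\longleftarrow\coprod_{s\in\ul n}\yo(\ul2)\longrightarrow\coprod_{s\in\ul n}\yo(\ul2)_{hC_2},
\]
where the left map is $\mu(\fb_s\otimes\Id)$ on the summand indexed by $s$. By the Yoneda lemma, an $M$-extension of $\cR$ is a symmetric monoidal functor $\cR\to\cC$ with a morphism $\ft\colon a\to\one$ in $\cC$ and a $C_2$-equivariant structure on each $\ft\mu(\fb_s\otimes\Id_a)$. In particular we have a map $\tau\colon M\to\cF(-,\emptyset)$, and we check the hypothesis of Theorem \ref{thm:C} for it.

Let $\cT\subset\Tot(\cF(-,\emptyset))$ be the full subgroupoid of trees; these are coloured and marked, and have no root. By Lemma \ref{lem:Tot}, $\Tot(M)$ is the pushout of
\[
L\longleftarrow\ul n\times L^2\longrightarrow\ul n\times(L^2)_{hC_2}.
\]
On $L$, the map $\Tot(\tau)$ is composition with $\ft$, which turns the root into an inner vertex. This identifies $L$ with the groupoid of trees in $\cT$ with a chosen vertex. On $\{s\}\times L^2$ it is composition with $\tilde\fb_s$, which joins the two roots by an edge of colour $s$. This identifies $\ul n\times L^2$ with the groupoid of trees in $\cT$ with a chosen half-edge, namely the one at the second root. Under these identifications the left map is $\sigma$, and $C_2$ acts by $\upsilon$.

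So $\Tot(\tau)$ lands in $\cT$. Colimits of spaces are stable under pullback, and $\upsilon$ acts freely, so the fibre of $\Tot(\tau)$ over $T\in\cT$ is the homotopy pushout of
\[
V\xleftarrow{\ \sigma\ }H\longrightarrow H/\upsilon=E,
\]
where $V$, $H$ and $E$ are the sets of vertices, half-edges and edges of $T$. This double mapping cylinder is the barycentric subdivision of the tree $T$, so it is contractible. Therefore $\Tot(M)\simeq\cT$.

By Lemma \ref{lem:Tot} again, for $A\in\Fin$ the map $\Tot(\kappa_A)$ is the disjoint union map
\[
\Tot(\cR(-,A))\times\Sym(\cT)\longrightarrow\Tot(\cF(-,A)).
\]
This is an equivalence, since a forest splits uniquely into a rooted forest and a finite family of trees without root. As $\Tot$ is conservative, $\kappa_A$ is an equivalence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
By Propositions \ref{prop:rooted} and \ref{prop:forests}, $\cF$ is freely generated by $\fI$, $\ft$ and the self-adjoint endomorphisms $\fb_1,\dots,\fb_n$. It remains to show that $\cG$ is obtained from $\cF$ by freely adjoining $\fe$.

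We apply Theorem \ref{thm:C} to $\cF^\op\to\cG^\op$ and to $M=\cF(\ul2,-)_{hC_2}\in\PSh(\cF^\op)$. After passing to opposites, an $M$-extension is a symmetric monoidal functor $\cF\to\cC$ with a point of $\cC(\one,a^{\otimes2})^{hC_2}$. We let $\tau$ correspond to $\fe$. By (P2), the value of $\kappa_B$ at $A$ is the map
\[
\coprod_{k\ge0}\cF\big(B\sqcup(\ul k\times\ul2),A\big)_{h(C_2\wr\fS_k)}\longrightarrow\cG(B,A),\qquad G\mapsto G\circ(\Id_B\sqcup\fe^{\sqcup k}).
\]
Its source is the groupoid of pairs $(K,G)$, where $K$ is a finite set with a free involution and $G\colon B\sqcup K\to A$ is a forest. The map turns the marks in $K$ into half-edges, which the involution pairs into uncoloured edges. By Lemma \ref{lem:coloured} it is an equivalence: its inverse deletes the uncoloured edges and records their half-edges as marks. This concludes the proof of Theorem \ref{thm:B}.\qed

\section{The universal property of \texorpdfstring{$\bGr$}{Gr}}
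\label{sec:proofA}
Let $\cU:=N_0\bGr$ and $\cA:=\CAlg(\Catone)_{\cU/}$. By Theorem \ref{thm:B} for $n=0$, an object of $\cA$ is a symmetric monoidal $\infone$-category with a semi-graph-like structure. Definition \ref{defn:SA} therefore gives a functor
\[
\SA\colon\cA\to\cS_{\{0,1\}/},
\]
where $0$ and $1$ are sent to $\theta$ and $\Id_a$. This functor is a small limit of functors taking morphism spaces between objects coming from $\cU$, so it preserves limits and is accessible. By \cite[Corollary 5.5.2.9]{HTT} it has a left adjoint $\Lambda$. The constant simplicial space $\{0,1\}$ is $\partial\Delta^1$, so applying both functors degreewise gives an adjunction
\begin{equation}
\label{eq:adjunction}
\Lambda\colon(s\cS)_{\partial\Delta^1/}\rightleftarrows s\cA\colon\SA.
\end{equation}

Let $\cD\in\CAlg(\Cattwo)$ be endowed with a semi-graph-like structure, i.e.\ with a symmetric monoidal functor $\cU\to N_0\cD$. This is the same as a map from the constant simplicial object $\cU$ to $N_\bullet\cD$, so it makes $N_\bullet\cD$ an object of $s\cA$. Since $\Fun([n],-)^\simeq$ preserves limits, \eqref{eq:Nn} gives $\SA(N_n\cD)\simeq\Fun([n],\SA(\cD))^\simeq$, naturally in $[n]$ and in $\cD$. Hence
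\begin{equation}
\label{eq:edge}
\SA(\cD)(\theta,\Id_a)\simeq\map_{\partial\Delta^1/}\big(\Delta^1,\SA(N_\bullet\cD)\big).
\end{equation}
In particular, the graph-like structure on $\bGr$ gives a map $\beta\colon\Delta^1\to\SA(N_\bullet\bGr)$ under $\partial\Delta^1$.

\begin{lem}
\label{lem:degreewise}
The map $\Lambda(\Delta^1)\to N_\bullet\bGr$ adjoint to $\beta$ is an equivalence in $s\cA$.
\end{lem}
\begin{proof}
We check this in each degree $n$. The set $\Delta^1_n$ consists of the two constant maps $[n]\to[1]$ and of the surjections $\pi_1,\dots,\pi_n$, where $\pi_s(i)=0$ if and only if $i<s$. So $\Lambda(\Delta^1_n)$ represents the functor $\cC\mapsto\SA(\cC)^n$ on $\cA$. The map $\beta$ sends $\pi_s$ to the chain
\[
\theta=\dots=\theta\Rightarrow\Id=\dots=\Id
\]
in which the edge is collapsed at step $s$. This chain is $\fb_s$, with its unique lift to $\SA(N_n\bGr)$. By Theorem \ref{thm:B}, the points $\fb_1,\dots,\fb_n$ exhibit $N_n\bGr$ as representing the same functor.
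\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The evaluation map $\Fun^\otimes(\bGr,\cD)^\simeq\to\GL(\cD)$ lies over the space $\SGL(\cD)\simeq\Fun^\otimes(\cU,N_0\cD)^\simeq$. It suffices to show that it is an equivalence on the fibres over each semi-graph-like structure.

By Lemma \ref{lem:nerve}, the fibre of the source is $\map_{s\cA}(N_\bullet\bGr,N_\bullet\cD)$. By \eqref{eq:fibre} and \eqref{eq:edge}, the fibre of the target is $\map_{\partial\Delta^1/}(\Delta^1,\SA(N_\bullet\cD))$. The map between them sends $F$ to $\SA(F)\circ\beta$, so it is the composite
\[
\map_{s\cA}(N_\bullet\bGr,N_\bullet\cD)\to\map_{s\cA}(\Lambda(\Delta^1),N_\bullet\cD)\simeq\map_{\partial\Delta^1/}\big(\Delta^1,\SA(N_\bullet\cD)\big)
\]
of restriction along the map of Lemma \ref{lem:degreewise} and the adjunction \eqref{eq:adjunction}. By that lemma, it is an equivalence.
\end{proof}

\begin{rem}
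Lemma \ref{lem:degreewise} is somewhat stronger than Theorem \ref{thm:A}. It says that $N_\bullet\bGr$ has the given presentation among all simplicial symmetric monoidal $\infone$-categories, with no Segal or completeness condition in the simplicial direction.
\end{rem}

\end{document}
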